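\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,amscd}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Ap}{\mathbf A}
\newcommand{\W}[1]{\mathsf{#1}}
\newcommand{\go}[1]{\xrightarrow{#1}}

\begin{document}

\title{Pentagonal domain exchanges with an arbitrary centre}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A lozenge is rotated by $2\pi/5$ or $4\pi/5$ about an arbitrary centre and reassembled by lattice translations. For every centre we show that the aperiodic points form a uniquely ergodic system, give an explicit model of it, and compute its Kronecker factor, which is an odometer. Outside a countable set of parameters, the odometers that occur are exactly those of order $2^m3^n$ with $1\le m\le\infty$ and $0\le n\le\infty$. We also prove that the discretized rotation for the golden mean is periodic for every shift of the rounding.
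\end{abstract}

\maketitle

Piecewise isometries are planar relatives of interval exchanges \cite{AKT,Goetz}. In the best understood examples almost every orbit is periodic, and the remaining orbits fill a fractal set. Akiyama and Harriss \cite{AH} identified the dynamics on this set for one pentagonal map. Their main theorem says that a first return map is isomorphic to the $2$-adic odometer, and it implies that all aperiodic orbits are uniformly distributed. We extend this description to the whole family to which their map belongs.

Put $\omega=(1+\sqrt5)/2$ and $\beta=1/\omega$, and write $\langle x\rangle$ for the fractional part. Let $\kappa=2\cos\theta$ with $\theta=2\pi/5$ or $4\pi/5$, so that $\kappa=\beta$ or $-\omega$. For $c\in[0,1)$ define
\[
T(x,y)=(y,\langle \kappa y-x+c\rangle)\qquad\text{on } L=[0,1)^2 .
\]
In the Euclidean structure given by $x^2-\kappa xy+y^2$, the set $L$ is a lozenge with unit sides and $T$ is a piecewise rotation by $\theta$. The map of \cite{AH} is the case $\kappa=\beta$, $c=0$. A rotation about an arbitrary centre leads to $(x,y)\mapsto(\langle y+u\rangle,\langle\kappa y-x+v\rangle)$, which the change of variable $x\mapsto\langle x-u\rangle$ turns into $T$ with $c=\langle v-u\rangle$.

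Let $\Ap$ be the set of aperiodic points of $T$. Our main result, Theorem \ref{Main}, holds for both angles and every $c$. It says that $\Ap$ carries exactly one invariant probability measure, gives an explicit isomorphic model, and determines all eigenvalues. The Kronecker factor, that is, the largest factor with discrete spectrum, is an odometer $\varprojlim\Z/g_k\Z$, where the integers $g_k$ are read off from an expansion of $c$ with three digits. Every aperiodic orbit is uniformly distributed, including those which meet a discontinuity (Corollary \ref{UD}).

Theorem \ref{Which} then tells which odometers appear. For each $c\in\Z[\omega]$ the $2$-adic odometer of \cite{AH} comes back as a first return map. For $c\notin\Z[\omega]$ the order of the Kronecker factor is $2^m3^n$ with $1\le m\le\infty$ and $0\le n\le\infty$, and all these orders occur. For instance $\Z_2\times\Z_3$ is the Kronecker factor of uncountably many pentagonal maps.

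As in \cite{AH}, there is an arithmetic application. It is conjectured that for $|\lambda|<2$ all integer solutions of $0\le a_{n+1}+\lambda a_n+a_{n-1}<1$ are periodic. Apart from $\lambda=0,\pm1$ this is known for eight quadratic values \cite{LHV,KLV,ABPS}. When the interval $[0,1)$ is shifted by an arbitrary amount, Akiyama and Peth\H o \cite{AP} proved that there are infinitely many periodic solutions. For rotations of order five we obtain all of them.

\begin{thm}\label{Shift}
Let $\lambda=(1\pm\sqrt5)/2$ and let $\eta$ be any real number. Every integer sequence satisfying
\[
0\le a_{n+1}+\lambda a_n+a_{n-1}+\eta<1
\]
is periodic.
\end{thm}

Renormalization in families of piecewise isometries was developed by Hooper \cite{Hooper}, Schwartz \cite{Schwartz}, and Lowenstein and Vivaldi \cite{LV1,LV2}. The last two papers are the closest to ours. For $\theta=2\pi/5$ and $c$ in a certain subinterval, they find with computer assistance an induced map on a triangle which reproduces itself with a change of parameter, and which is self-similar exactly for parameters in $\Q(\sqrt5)$. Our Proposition \ref{Step} is a version of their rule \cite[Lemma 1]{LV2}, with the same break points. We prove it by hand, because we need its return words, and we show that it governs both angles and all $c$. The ergodic and arithmetic theorems are the new part of this paper. What remains open is stated in Section \ref{Other}.

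\section{Self-inducing structure for every parameter}\label{Self}

Write $T=R\circ I$ with
\[
R(x,y)=(y,x),\qquad I(x,y)=(\langle\kappa y-x+c\rangle,y).
\]
The involution $R$ is a reflection. The involution $I$ cuts $L$ into at most four polygons and reflects each onto itself. For any such pair of involutions, a \emph{path} is a sequence of points obtained by applying them alternately. Its \emph{word} lists the steps from left to right.

We first settle the treatment of boundaries. Take any $\eta$ with $(2-\kappa)\eta\equiv c \pmod 1$ and translate by $-(\eta,\eta)$. Then
\begin{equation}\label{Moved}
L=[-\eta,1-\eta)^2,\qquad I(x,y)=(\kappa y-x+n,y),
\end{equation}
where $n\in\Z$ is chosen to stay in $L$. These reflections and $R$ generate a countable group $\Gamma$ independent of $\eta$. A \emph{wall} is an image under $\Gamma$ of a line bounding $L$. All polygons below are bounded by walls, and each wall moves at non-zero speed when $\eta$ and $c$ vary.

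In the proofs of this section we ignore points on walls and equality cases between parameters. These are covered by the following convention: a point belongs to a polygon if it does so for all slightly larger $\eta$, and inequalities between parameters are decided in the same way. This agrees with \eqref{Moved}. Each stage of the construction involves only finitely many walls and inequalities, so its conclusions then hold for all points and all $c$.

Let $\xi=e^{\pi i/5}$. For $z\in\C$ and $j\in\Z/10\Z$ put
\[
w=2\sin(\pi/5)\,z,\qquad m_j=2\operatorname{Re}(\xi^{-j}w).
\]
Lengths always refer to $z$. For $s,t>0$, the arrangement $\mathcal L(s,t)$ consists of the ten lines
\[
\Lambda_j:\ m_j=\rho_j,\qquad
\rho_j=\begin{cases}s+\omega^2t& j\text{ odd},\\ \omega^2s+t& j\text{ even}.\end{cases}
\]
A point is \emph{outside} $\Lambda_j$ if $m_j>\rho_j$, and \emph{inside} if $m_j<\rho_j$. The \emph{cell} $[V]$ is the set of points that are outside exactly those $\Lambda_j$ with $j\in V$. For even $n$, the reflection $w\mapsto\xi^n\bar w$ permutes lines and cells by $j\mapsto n-j$. By an \emph{acute} or \emph{obtuse triangle} we mean an isosceles triangle with apex angle $\pi/5$ or $3\pi/5$.

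\begin{lem}\label{Cells}
Put $\varepsilon_j=\omega s-t$ for odd $j$ and $\varepsilon_j=\omega t-s$ for even $j$.
\begin{enumerate}
\item The region $\Delta(j,j\mp1)$ outside $\Lambda_j$ and inside $\Lambda_{j\mp1},\Lambda_{j\pm2}$ is an acute triangle. Its base lies on $\Lambda_{j\pm2}$ and has length $s$ for odd $j$ and $t$ for even $j$.
\item The lines $\Lambda_{j-1},\Lambda_j,\Lambda_{j+1}$ bound an obtuse triangle with base on $\Lambda_j$ and legs $|\varepsilon_j|$. If $\varepsilon_j>0$, it lies outside $\Lambda_j$ and inside the other two, and the cell $[j-1,j+1]$ is empty. If $\varepsilon_j<0$, it lies inside $\Lambda_j$ and outside the other two, and $[j]$ is empty.
\item If $[V]$ is non-empty, then $V$ contains no pair $j,j+5$. If $V$ contains a pair $j,j+3$ or $j,j+4$, it contains all indices in between.
\end{enumerate}
\end{lem}

\begin{proof}
We have $m_{j+5}=-m_j$ and
\[
m_{j-1}+m_{j+1}=\omega m_j,\qquad m_{j\pm1}=m_j+\beta m_{j\pm3}=\omega m_j+m_{j\pm4}.
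\]
So the functions $m_1-\rho_1$, $\rho_0-m_0$, $\beta(\rho_3-m_3)$ have the constant sum $\sqrt5\,s$. The altitude of $\Delta(1,0)$ onto a leg is therefore $\sqrt5\,s/(4\sin(\pi/5))=s\sin(2\pi/5)$, which gives (1) by symmetry. Likewise $\rho_{j-1}-m_{j-1}$, $\rho_{j+1}-m_{j+1}$, $\omega(m_j-\rho_j)$ have sum $\sqrt5\,\varepsilon_j$, which gives (2). Part (3) follows from the identities and $\omega^2\rho_j>\rho_{j+1}$.
\end{proof}

Let $\Omega(s,t)$ be the region inside $\Lambda_0,\Lambda_3,\Lambda_4,\Lambda_7$. In the coordinate $w$ its vertices are
\begin{equation}\label{Vertices}
\omega(s\xi+t\xi^2),\quad \omega(s\xi^5+t\xi^2),\quad \omega(s\xi^5+t\xi^6),\quad \omega(s\xi^9+t\xi^8).
\end{equation}
It has three angles $2\pi/5$ and one angle $4\pi/5$. The sides at the obtuse vertex have lengths $\omega^2s$ and $\omega^2t$, and these data determine it up to congruence. Put
\[
\W a=\Delta(1,0),\quad \W A=\Omega\setminus\W a,\qquad \W b=\Delta(6,7),\quad \W B=\Omega\setminus\W b.
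\]
Each of these four subsets of $\Omega$ has one mirror symmetry, which we denote by the same letter. Thus $\W A$ acts by $j\mapsto4-j$ and $\W B$ by $j\mapsto-j$.

If $e$ is a side at the obtuse vertex, the \emph{flip along $e$} cuts off, at the other end of $e$, the acute triangle with base of length $\beta^2|e|$ on $e$, and reflects both pieces. The first flip has the pieces $\W A,\W a$, and the second has $\W B,\W b$. We call this pair of involutions $E(s,t)$.

A pair of involutions \emph{induces $E(s,t)$} on a subset $K$ congruent to $\Omega(s,t)$ if the following holds. The first returns to $K$, along paths starting with one involution or with the other, are the two flips. Each of the four pieces travels without being cut, along a word of odd length. Every path that misses $K$ is periodic.

\begin{lem}\label{Corner}
Let a segment $e$ divide an acute triangle $G$ into an obtuse triangle $O$ at the apex and a quadrilateral $K$. Let $r_G$ and $r_O$ be the mirror symmetries of $G$ and $O$. Apply $r_G,r_O,r_G,\dots$ to a point of $K$. The first return to $K$ is the flip along $e$, with word $r_Gr_Or_Gr_Or_G$ on the triangle and $r_G$ on the other piece. The points of $O$ that are not visited form a regular pentagon invariant under $r_G$ and $r_O$.
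\end{lem}

\begin{proof}
The triangle $O$ consists of a regular pentagon $P$ of side $\beta^2|e|$, which shares the obtuse angle of $O$, and two acute triangles $\delta_0,\delta_1$ erected on sides of $P$. Let $\delta_0$ be the one at the apex of $G$. The reflection $r_O$ preserves $P$ and exchanges $\delta_0,\delta_1$. The reflection $r_G$ preserves $P$ and $\delta_0$, and sends $\delta_1$ to the triangle erected on the side of $P$ that lies in $e$. This is the triangle of the flip. Its path is $r_G\delta_1,\delta_1,\delta_0,\delta_0,\delta_1,r_G\delta_1$, and the rest of $K$ is invariant under $r_G$.
\end{proof}

With $u=\W{BABAB}$ and $v=\W{ABABA}$, define three substitutions:
\[
\begin{array}{c|cccc}
 &\W A&\W a&\W B&\W b\\ \hline
\sigma_0&\W{ABABA}&\W{ABaBA}&\W b&\W{bAbAb}\\
\sigma_1&\W a&\W a\,u\,\W a\,u\,\W a&\W{BAbAB}&\W{BAb}\,v\,\W b\,v\,\W{bAB}\\
\sigma_2&\W a&\W{aBaBa}&\W{BABAB}&\W{BAbAB}
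\end{array}
\]

\begin{prop}\label{Step}
$E(s,t)$ induces $E(s',t')$ with return words $\sigma_d$, where
\[
(d;s',t')=\begin{cases}
(0;\ s,\ \beta^2(t-\omega s))& t>\omega s,\\
(1;\ \beta^2(\omega s-t),\ \beta^2(\omega t-s))& \beta<s/t<\omega,\\
(2;\ \beta^2(s-\omega t),\ t)& s>\omega t.
\end{cases}
\]
\end{prop}

\begin{proof}
By Lemma \ref{Cells}(3), the possible cells of $\Omega$ are the central cell $[\emptyset]$ and
\[
[1],\ [2],\ [5],\ [6],\ [8],\ [9],\ [1,2],\ [5,6],\ [8,9],\ [6,8],\ [9,1].
\]
We follow them in chains. When a chain ends with a cell reflected onto itself, the path retraces the chain, so the first cell is reflected onto itself.

Let $s>\omega t$. Then $[2],[6],[8],[6,8]$ are empty and $\W b=[5,6]$. The triangle $\W a$ is the union of the obtuse triangle $O=[9,1]$, with legs $s-\omega t$, and $K=[1]\cup[1,2]$. The chains are
\[
[9,1]\go{\W B}[9,1],\qquad
[1]\go{\W B}[9]\go{\W A}[5]\go{\W B}[5],
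\]
\[
[1,2]\go{\W B}[8,9]\go{\W A}[5,6]\go{\W b}[5,6].
\]
Lemma \ref{Corner} with $r_G=\W a$ and $r_O=\W B$ gives the first flip of $K$. The other side of $K$ at the obtuse vertex lies on $\Lambda_0$ and has length $\omega s-\omega(s-\omega t)=\omega^2t$. The triangle of the flip along it is $\Delta(2,3)=[1,2]$. So the last two chains give the second flip, and the words are those of $\sigma_2$. The case $t>\omega s$ follows by the symmetry $j\mapsto7-j$, which exchanges $s$ and $t$.

Let $\beta<s/t<\omega$. Then $[6,8]$ and $[9,1]$ are empty, $\W a=[1]\cup[1,2]$ and $\W b=[6]\cup[5,6]$. Here $[1]$ and $[6]$ are obtuse triangles with legs $\omega s-t$ and $\omega t-s$. The chains are
\[
[1]\go{\W B}[9]\go{\W A}[5]\go{\W B}[5],\qquad
[6]\go{\W A}[8]\go{\W B}[2]\go{\W A}[2],
\]
\[
[1,2]\go{\W B}[8,9]\go{\W A}[5,6].
\]
Lemma \ref{Corner} with $(r_G,r_O)=(\W a,u)$ gives the flip of $K=[1,2]$ along $\Lambda_2$. With $(\W b,v)$ it gives the flip of $[5,6]$ along $\Lambda_5$, which the third chain carries to the flip of $K$ along $\Lambda_1$. The words are those of $\sigma_1$.

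In each case the chains contain all non-central cells. A path missing $K$ thus stays in $[\emptyset]$ or passes through a pentagon of Lemma \ref{Corner}. There it is governed by two reflections whose axes meet at a multiple of $\pi/5$, so it is periodic.
\end{proof}

Every lozenge map leads to this family. The last column of the next table will be explained in Section \ref{Coding}.

\begin{prop}\label{Start}
Let $[c_0,c_1)$ be the interval of the table that contains $c$. The pair $I,R$ induces $E(s_0,t_0)$, where $(s_0,t_0)=(c-c_0,c_1-c)$ for $\kappa=\beta$ and $(s_0,t_0)=\beta^3(c-c_0,c_1-c)$ for $\kappa=-\omega$.
\[
\begin{array}{c|c|c|c}
\kappa&[c_0,c_1)&\text{word lengths of }\W A,\W a,\W B,\W b&(p_0,X_0,Y_0)\\ \hline
\beta&[0,\beta^2)&1,\ 3,\ 3,\ 5&(2,5,5)\\
\beta&[\beta^2,\beta)&5,\ 3,\ 1,\ 9&(3,5,10)\\
\beta&[\beta,2\beta^2)&1,\ 13,\ 3,\ 15&(2,10,10)\\
\beta&[2\beta^2,1)&1,\ 9,\ 5,\ 3&(3,10,5)\\
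-\omega&[0,\beta)&3,\ 7,\ 5,\ 9&(4,10,10)\\
-\omega&[\beta,1)&5,\ 21,\ 7,\ 23&(6,20,20)
\end{array}
\]
\end{prop}

\begin{proof}
We use the coordinates $L=[0,1)^2$. The half turn of $L$ commutes with $R$ and replaces $c$ by $\langle-\kappa-c\rangle$.

\emph{Case $\kappa=\beta$, $c<\beta^2$.} The pieces of $I$ are the trapezoids $Z_0=\{x<\beta y+c\}$ and $Z_1=L\setminus Z_0$. The quadrilateral $K=Z_0\cap RZ_1$ has vertices $(0,c)$, $M=(\omega^2c,\omega^2c)$, $(\beta+c,1)$, $(0,1)$, and is congruent to $\Omega(c,\beta^2-c)$. The rest of $Z_0$ is the kite $Z_0\cap RZ_0$. It consists of the regular pentagon on the side $[0,c]\times\{0\}$, which is invariant under $I$ and $R$, and an acute triangle $\delta=R\delta$ with apex $M$. The image $I\delta$ is erected on the side of the pentagon running from $(0,c)$ towards $M$. So it is the triangle of the first flip of $K$, with word $IRI$, while $K\setminus I\delta$ has word $I$. By the half turn, the same holds for $RK\subset Z_1$ and the other flip. This gives the words $RIR$ and $RIRIR$.

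\emph{Case $\kappa=\beta$, $c>\beta^2$.} Place the centre at $x=y=c/(2-\beta)$. The lines
\[
y=0,\quad x=\beta y+c,\quad x=1,\quad y=1,\quad x=\beta y+c-1,\quad x=0
\]
are $\Lambda_0,\Lambda_2,\Lambda_3,\Lambda_5,\Lambda_7,\Lambda_8$ of $\mathcal L(s,t)$ with $(s,t)=(c-\beta^2,1-c)$. The pieces of $I$ are $\Delta(7,8)$, $\Delta(2,3)$ and a hexagon on which $I$ acts by $j\mapsto-j$. The reflection $R$ acts by $j\mapsto8-j$. All possible non-central cells of $L$ occur in the chains
\begin{gather*}
[7]\go R[1]\go I[9]\go R[9],\qquad [2]\go R[6]\go I[4]\go R[4],\qquad [6,7]\go R[1,2],\\
[7,9]\go R[9,1]\go I[9,1],\qquad [2,4]\go R[4,6]\go I[4,6].
\end{gather*}
This is the configuration in the proof of Proposition \ref{Step}, with $\Delta(7,8)$ and $\Delta(2,3)$ in place of $\W a$ and $\W b$. Only the connecting words differ, so we obtain $E(s',t')$. If $s>\omega t$, that is $c>2\beta^2$, we have $K=[7]\cup[6,7]$ and $r_O=RIR$, and the lengths are $1,9,5,3$. The case $c<\beta$ is symmetric. In between, $K=[6,7]$, both obtuse triangles are reflected by $RIRIR$, and the lengths are $1,13,3,15$.

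\emph{Case $\kappa=-\omega$.} Place the centre at $x=y=(c+1)/(2+\omega)$. The lines
\[
y=0,\quad x=1,\quad x+\omega y=c+1,\quad y=1,\quad x=0,\quad x+\omega y=c
\]
are $\Lambda_0,\Lambda_1,\Lambda_4,\Lambda_5,\Lambda_6,\Lambda_9$ of $\mathcal L(\beta^3c,\beta^3(\omega-c))$. The region $H$ inside them is a piece of $I$. On it $I$ acts by $j\mapsto-j$, and $R$ acts by $j\mapsto6-j$.

Two other pieces of $I$ are obtuse triangles at the corners $(0,0)$ and $(1,1)$, whose angles are bisected by the axis of $R$. Remove these two triangles from $L$. By the proof of Lemma \ref{Corner}, with $r_G=R$ and $r_O=I$, this discards two periodic pentagons and replaces $R$ by an involution $J$. It equals $R$ except on two acute triangles, each of which it reflects by the word $RIRIR$. The triangle coming from $(0,0)$ is $\Delta(7,6)$. All possible non-central cells of $H$ occur in the chains
\[
[7]\go I[3]\go R[3],\qquad [2]\go I[8]\go R[8],\qquad [7,8]\go I[2,3].
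\]

If $c>\beta$, the remaining domain is $H$ and the second triangle is $\Delta(2,1)$. This is the configuration $d=1$ of Proposition \ref{Step}, with $K=[7,8]$. The words $r_G$ and $r_O$ have lengths $5$ and $3$, which gives $5,21,7,23$.

If $c<\beta$, the remaining domain consists of $H$ and another piece $H'$ of $I$, and the half turn exchanges their roles. The cells $[3]$ and $[7]$ are empty. The set $K=[2]\cup[2,3]=H\cap RH'$ is bounded by $\Lambda_0,\Lambda_1,\Lambda_4,\Lambda_2$. It is congruent to $\Omega(\beta^3c,\beta^3(\beta-c))$, with obtuse vertex $(1,0)$, and $[2,3]=\Delta(3,4)$ is the triangle of its first flip. The words are $IRI$ on $[2]$ and $IJI$ on $[2,3]$, of lengths $3$ and $7$. The same holds for $RK\subset H'$ and the other flip, which gives $5$ and $9$.
\end{proof}

We now have nested quadrilaterals $L\supset\Omega_0\supset\Omega_1\supset\cdots$ carrying systems $E(s_k,t_k)$. Put $\tau_k=s_k/(s_k+t_k)$. Then $\tau_0=(c-c_0)/(c_1-c_0)$, and the \emph{digits} $d_k$ of $c$ are given by
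\begin{equation}\label{Digits}
(d_k,\tau_{k+1})=\begin{cases}
(0,\ \omega^2\tau_k)&0\le\tau_k<\beta^2,\\
(1,\ \omega^3\tau_k-\omega)&\beta^2\le\tau_k<\beta,\\
(2,\ \omega^2\tau_k-\omega)&\beta\le\tau_k<1.
\end{cases}
\end{equation}
All three branches are onto, so the sequences that occur are exactly those not ending in $2^\infty$. The scale $s_k+t_k$ is a power of $\beta$. It is multiplied by $\beta^3$ if $d_k=1$ and by $\beta^2$ otherwise.

When $\eta$ increases slightly in \eqref{Moved}, the centre and scale of $\Omega_k$ stay fixed while $\tau_k$ grows, so the odd lines move inwards. Hence, by our convention, $\Omega_k$ contains no point of $\Lambda_3$ or $\Lambda_7$. In particular it contains none of its vertices, and the piece $\W a$ is empty when $s_k=0$.

\section{Proof of the periodicity for all shifts}\label{Golden}

We prove Theorem \ref{Shift}. As in \cite{ABPS,AH}, we use that a Galois conjugate of the renormalization contracts. The bound turns out to be uniform in $\eta$, and so small that no candidates are left to be checked.

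Put $\kappa=1/\lambda$ and $x_n=a_{n+1}+\lambda a_n+a_{n-1}\in[-\eta,1-\eta)$. Since $\lambda-\kappa=1$,
\[
x_{n+1}-\kappa x_n+x_{n-1}=a_{n+2}+a_{n+1}+a_n+a_{n-1}+a_{n-2}\in\Z .
\]
So $(x_n,x_{n+1})$ is a $T$-orbit in the coordinates \eqref{Moved}, and it lies in $\Z[\omega]^2$. As $\lambda$ is irrational, $x_n$ determines $a_n$. It is enough to show that no path in $\Z[\omega]^2$ is aperiodic.

Identify $(x,y)$ with $z=x+\xi^3y$ if $\kappa=\beta$, and with $z=x+\xi y$ if $\kappa=-\omega$. This is an isometry. The set $\Z[\omega]^2$ becomes $\Z[\xi]$, which $\Gamma$ preserves, and the walls are parallel to powers of $\xi$. The centre $C$ of $\Omega_k$ is fixed by a rotation of order five in $\Gamma$, so $(1-\xi^2)C\in\Z[\xi]$. Use on $\Omega_k$ the coordinate $w$ of Section \ref{Self}, rescaled so that $s+t=1$. Up to complex conjugation and a power of $\xi$, it equals $(1-\xi^2)(z-C)/(s_k+t_k)$. Thus our points have $w\in\Z[\xi]$. By \eqref{Vertices}, and because the vertices are excluded,
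\begin{equation}\label{Disc}
|w|<\omega\qquad\text{on }\Omega_k .
\end{equation}

Let $w\mapsto w^*$ be the automorphism $\xi\mapsto\xi^3$. It commutes with complex conjugation, and $\omega^*=-\beta$. We claim that if an aperiodic path visits $\Omega_k$ at a point with coordinate $w\in\Z[\xi]$, then it visits $\Omega_{k+1}$ at a point whose coordinate $w'$ there satisfies
\begin{equation}\label{Contract}
|w'^*|\le\beta^2(|w^*|+1)\quad(d_k\ne1),\qquad
|w'^*|\le\beta^3(|w^*|+2)\quad(d_k=1).
\end{equation}

By symmetry we may assume $d_k\neq0$. The centre $C'$ of $K=\Omega_{k+1}$ is the intersection of the axes of the new pieces $\W A$ and $\W B$. The first is the axis $m_0+m_1=2+\omega$ of $\W a$. If $d_k=2$, the second is $\R\xi$, and $C'=\xi$. If $d_k=1$, the second is the axis $m_2+m_3=2+\omega$ of $\Delta(2,3)$, and $C'=1+\xi^3$. So $|C'^*|$ is at most $1$ or $2$, respectively.

The old reflections $\W A$ and $\W B$ preserve $|w^*|$. By the chains in the proof of Proposition \ref{Step}, these two alone bring our point, along its path, into $K$ or into a triangle $\delta_1$ of Lemma \ref{Corner}. From $\delta_1\subset\W a$, the step $\W a$ leads into $K$, and it fixes $C'$. From $\delta_1\subset\W b$, which occurs when $d_k=1$, the word $\W{bAB}$ leads into $K$. As an isometry it is a rotation about $0$ followed by the reflection $\W{BAbAB}$, which fixes $C'$. Reflections of $\Gamma$ that fix $C'$ preserve $|(w-C')^*|$. Hence we reach a point $\tilde w\in K$ with $|(\tilde w-C')^*|\le|w^*|+|C'^*|$. Rescaling by $\omega^2$ or $\omega^3$ gives \eqref{Contract}.

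Both bounds in \eqref{Contract} are contractions with fixed point $\beta$. An aperiodic path therefore yields points of $\Omega_k$ with coordinates $w_k\in\Z[\xi]$ and $\limsup|w_k^*|\le\beta$. They are non-zero, since the central cell is periodic. By \eqref{Disc} they take finitely many values. A value $w$ taken infinitely often has norm
\[
0<|w|^2|w^*|^2<\omega^2\beta^2=1,
\]
which is impossible for an algebraic integer. \qed

\section{Coding of aperiodic orbits}\label{Coding}

To record which involution comes next, define $F$ on $L\times\{0,1\}$ by $F(z,0)=(Iz,1)$ and $F(z,1)=(Rz,0)$. We identify the sheet $L\times\{0\}$ with $L$, so that $F^2=T$ there. The piece $\ell\in\{\W A,\W a,\W B,\W b\}$ of $\Omega_k$ returns to $\Omega_k$ after an odd number $h_k(\ell)$ of steps. The $h_k(\ell)$ polygons that it occupies before the return are the \emph{floors} of its tower at stage $k$. When $s_k=0$ we omit the tower of $\W a$. The floors of one stage are disjoint, each lies in a floor of the previous stage, and all points outside them are periodic.

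Extend $h_k$ additively to words, so that $h_{k+1}=h_k\circ\sigma_{d_k}$, and put
\[
2p_k=h_k(\W{AB}),\qquad 2X_k=h_k(\W{ABaB}),\qquad 2Y_k=h_k(\W{ABAb}).
\]
The initial values are listed in Proposition \ref{Start}. The substitutions give
\begin{equation}\label{Rec}
(p,X,Y)\mapsto\begin{cases}
(p+Y,\ X+2Y,\ 4Y)&d_k=0,\\
(X+Y-p,\ 4X+2Y,\ 2X+4Y)&d_k=1,\\
(p+X,\ 4X,\ 2X+Y)&d_k=2.
\end{cases}
\end{equation}
Define
\[
g_k=\gcd(p_k,X_k,Y_k)\ \text{ if } s_k>0,\qquad g_k=\gcd(p_k,Y_k)\ \text{ if } s_k=0 .
\]
Then $g_k$ divides $g_{k+1}$. From the table and \eqref{Rec},
\begin{equation}\label{Five}
X_k\equiv Y_k\equiv0,\qquad p_k\equiv\pm p_0\not\equiv0\pmod5 .
\end{equation}

\begin{lem}\label{Heights}
We have $p_k<p_{k+1}\le11p_k$, and the ratios $h_k(\ell)/p_k$ lie between two positive constants. The set $\Ap$ consists of the points that lie in a floor of every stage. Its upper box dimension is at most $\log2/\log\omega<2$.
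\end{lem}

\begin{proof}
By definition $X_k,Y_k>p_k$, and \eqref{Rec} gives $X_k,Y_k\le6p_k$ by induction. Hence $p_k<p_{k+1}\le11p_k$ and $h_k(\ell)\le12p_k$. The image of a letter under any three substitutions contains both $\W A$ and $\W B$, so $h_{k+3}(\ell)\ge2p_k$. All heights thus tend to infinity, and a periodic point cannot lie in a floor of every stage. Finally, $\max(X_k,Y_k)$ grows by a factor at most $4$ when the scale is multiplied by $\beta^2$, and at most $6$ when it is multiplied by $\beta^3$. So at scale $\beta^n$ there are $O(2^n)$ floors.
\end{proof}

The model for $T$ is a space of nested partitions. A point of $\Sigma$ consists, for each $k\ge0$, of a partition of $\Z$ into intervals called \emph{$k$-blocks}. They are labelled alternately from $\{\W A,\W a\}$ and $\{\W B,\W b\}$, with $\W a$ omitted if $s_k=0$. A $k$-block with label $\ell$ has length $h_k(\ell)$, and a $(k+1)$-block with label $\ell$ is a union of $k$-blocks spelling $\sigma_{d_k}(\ell)$. In the product topology $\Sigma$ is a non-empty compact metrizable space. Let $S$ be the shift on it.

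For $x\in\Sigma$, the label of the $k$-block containing $0$ and the position of $0$ in it select a floor of stage $k$. These floors are nested, and their closures shrink to a point $\phi(x)$. The map $\phi$ is continuous. Let $\Sigma_0$ be the closed and open set of points whose floors lie on sheet $0$. The shift exchanges $\Sigma_0$ and its complement. Conversely, the visits of an aperiodic orbit to the sets $\Omega_k$ define a Borel map $\iota:\Ap\to\Sigma_0$ with $\phi\circ\iota=\mathrm{id}$ and $\iota\circ T=S^2\circ\iota$.

\begin{thm}\label{Main}
Let $\kappa\in\{\beta,-\omega\}$ and $c\in[0,1)$. There is exactly one $S^2$-invariant Borel probability measure $\mu_0$ on $\Sigma_0$, and exactly one $T$-invariant Borel probability measure $\nu$ on $\Ap$. The map $\phi$ is an isomorphism of measure preserving systems:
\[
\begin{CD}
(\Sigma_0,\mu_0)@>S^2>>(\Sigma_0,\mu_0)\\
@V\phi VV @V\phi VV\\
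(\Ap,\nu)@>T>>(\Ap,\nu).
\end{CD}
\]
The eigenvalues of $(\Ap,\nu,T)$ are exactly the $g_k$-th roots of unity, $k\ge0$. Thus its Kronecker factor is the addition of one on $\varprojlim\Z/g_k\Z$.
\end{thm}

\begin{proof}
\emph{Unique ergodicity of $S$.} Let $\mu$ be an $S$-invariant probability measure. Let $f_k(\ell)$ be the probability that a $k$-block with label $\ell$ starts at $0$. Then $\sum_\ell f_k(\ell)h_k(\ell)=1$. Since the labels alternate,
\[
N_k:=f_k(\W A)+f_k(\W a)=f_k(\W B)+f_k(\W b).
\]
By Lemma \ref{Heights}, $N_k$ is comparable to $1/p_k$ and tends to zero. So the blocks containing $0$ almost surely exhaust $\Z$. Such a point is determined by its floors, and therefore $\mu$ is determined by the numbers $f_k(\ell)$.

Write $\alpha_k=f_k(\W a)$ and $\gamma_k=f_k(\W b)$. Counting letters in $\sigma_{d_k}$ expresses $(N_k,\alpha_k,\gamma_k)$ through the values $(N,\alpha,\gamma)$ at stage $k+1$ as
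\[
\begin{array}{ll}
(3N+2\gamma,\ \alpha,\ N+2\gamma)&d_k=0,\\
(3N+6\alpha+6\gamma,\ N+2\alpha,\ N+2\gamma)&d_k=1,\\
(3N+2\alpha,\ N+2\alpha,\ \gamma)&d_k=2.
\end{array}
\]
In all cases $N-2\alpha-2\gamma$ is preserved up to sign. It tends to zero, so $N_k=2\alpha_k+2\gamma_k$. In particular
\begin{equation}\label{Freq}
f_k(\W A),\ f_k(\W B)\ge N_k/2 .
\end{equation}
Moreover $\binom{\alpha_k}{\gamma_k}=M_{d_k}\binom{\alpha_{k+1}}{\gamma_{k+1}}$, where
\[
M_0=\begin{pmatrix}1&0\\2&4\end{pmatrix},\qquad
M_1=\begin{pmatrix}4&2\\2&4\end{pmatrix},\qquad
M_2=\begin{pmatrix}4&2\\0&1\end{pmatrix}.
\]
If the digits end in $0^\infty$, then $\alpha_k=0$ for large $k$. Otherwise one of the positive matrices $M_1$, $M_0M_2$ occurs infinitely often. It contracts Hilbert's projective metric, so the cones $M_{d_k}\cdots M_{d_n}\R_{\ge0}^2$ shrink to a ray. In both cases $(\alpha_k,\gamma_k)$ is determined up to a factor, which is fixed by the total mass. Hence $\mu$ is unique, and so is $\mu_0=2\mu|_{\Sigma_0}$.

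\emph{Eigenvalues of $S$.} The starting points of the $k$-blocks labelled $\W A$ or $\W a$ are all congruent modulo $2g_k$. So every $2g_k$-th root of unity is an eigenvalue.

For the converse we use return words, following Host \cite{Host}. Let $\psi\circ S=e^{\pi i\vartheta}\psi$ with $|\psi|=1$. Let $\psi_k$ be the conditional expectation of $\psi$ given the floor of stage $k$, so that $\psi_k\to\psi$ in $L^1$. Suppose that $\sigma_{d_k}(\W A)$ or $\sigma_{d_k}(\W B)$ contains a word $\ell W\ell$, and put $n=h_k(\ell W)$. Let $D$ be the set of points for which $0$ lies in the first of these two $k$-blocks labelled $\ell$. On $D$ we have $\psi_k\circ S^n=\psi_k$, and therefore
\[
\mu(D)\,|e^{\pi i\vartheta n}-1|\le2\|\psi-\psi_k\|_1 .
\]
By \eqref{Freq} and Lemma \ref{Heights}, $\mu(D)\ge N_{k+1}h_k(\ell)/2$ is bounded away from zero. Thus $\vartheta n/2\to0$ modulo $1$ as $k\to\infty$.

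The words $\sigma_0(\W A)$ and $\sigma_2(\W B)$ give $n=2p_k$. The word $\sigma_1(\W B)=\W{BAbAB}$ gives $n=2Y_k$ and $n=2(Y_k-p_k)$. So $\vartheta p_k\to0$ modulo $1$ along all $k$. The first coordinate of \eqref{Rec} now shows that $\vartheta X_k\to0$ along the indices with $d_k\ne0$, and $\vartheta Y_k\to0$ along those with $d_k\ne2$. But $X-2p$ does not change under the digit $0$, and $Y-2p$ does not change under the digit $2$. Comparing with the end of each run, we get $\vartheta Y_k\to0$ along all $k$, and also $\vartheta X_k\to0$ unless the digits end in $0^\infty$.

Assume first that they do not. Write $\vartheta(p_k,X_k,Y_k)$ as an integer vector plus an error tending to zero. For large $k$ the errors themselves satisfy \eqref{Rec}. Along any real solution of \eqref{Rec}, the quantity $|X|+|Y|$ is non-decreasing. Indeed, if $XY\ge0$ we use that the new $X+Y$ is one of $X+6Y$, $6X+6Y$, $6X+Y$. If $XY<0$ we use that the new $X-Y$ is one of $X-2Y$, $2X-2Y$, $2X-Y$. So the last two coordinates of the error vanish for large $k$. The first then changes only in sign, and vanishes too. Hence $\vartheta g_k\in\Z$ for large $k$. If the digits end in $0^\infty$, the same argument applies to $(p,Y)\mapsto(p+Y,4Y)$.

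The eigenvalues of $S^2$ on $\Sigma_0$ are the squares of those of $S$. They are therefore the $g_k$-th roots of unity.

\emph{The isomorphism.} It remains to show that $\phi(x)$ almost surely avoids the walls. A point lies in the closure of at most ten floors of one stage and sheet, since these are disjoint polygons with angles at least $\pi/5$. Hence $\phi_*\mu_0$ has no atoms. For almost every $x$, the times $0,1,2$ lie in a common block, and $\phi(S^2x)$ is the image of $\phi(x)$ under a branch of $T$. This branch is an element of $\Gamma$ that rotates by $\theta$. The event that $\phi(x)$ lies on a wall is thus invariant, and has measure $0$ or $1$.

Suppose that it has measure $1$. Walls cross at only countably many points, so $\phi(x)$ almost surely lies on exactly one wall. Let $\chi(x)\in\R/\pi\Z$ be its direction. Then $e^{2i\chi}$ is an eigenfunction of $S^2$ whose eigenvalue has order five. But no $g_k$ is divisible by $5$, by \eqref{Five}.

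So for almost every $x$ the point $\phi(x)$ lies in the interior of all floors of $x$. Then $\phi(x)\in\Ap$, and $\iota(\phi(x))$ has the same floors as $x$, so it equals $x$. Thus $\phi$ is an isomorphism onto $\Ap$ with the measure $\nu=\phi_*\mu_0$. Any invariant probability measure on $\Ap$ is sent to $\mu_0$ by $\iota$, and hence equals $\nu$.
\end{proof}

\begin{cor}\label{UD}
For both angles and every $c$, aperiodic points exist. The orbit of each of them is uniformly distributed with respect to $\nu$ and is dense in $\Ap$.
\end{cor}

\begin{proof}
If $f$ is continuous on the closed lozenge, the ergodic averages of $f\circ\phi$ converge uniformly on $\Sigma_0$ to $\int f\,d\nu$. Evaluate them at $\iota(z)$. For density it suffices that all floors have positive measure. For $\W A$ and $\W B$ this is \eqref{Freq}. We have $\gamma_k>0$ because some $d_j$ with $j\ge k$ differs from $2$. Likewise $\alpha_k>0$ unless $s_k=0$.
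\end{proof}

\section{Odometers in the family}\label{Odometers}

The odometer $\varprojlim\Z/g_k\Z$ is determined by its \emph{order} $g=\operatorname{lcm}_k g_k$, a formal product of prime powers in which the exponent $\infty$ is allowed.

\begin{thm}\label{Which}
\begin{enumerate}
\item Let $c\in\Z[\omega]$. Then $g$ is finite, and the first return map of $(\Ap,\nu,T)$ to a suitable finite union of polygons is isomorphic to the $2$-adic odometer. For $\kappa=\beta$ and $c=0$, the system $(\Ap,\nu,T)$ itself is weakly mixing.
\item Let $c\notin\Z[\omega]$. Then $g=2^m3^n$ with $1\le m\le\infty$ and $0\le n\le\infty$. For $\kappa=\beta$, each such pair $(m,n)$ occurs for a continuum of values of $c$.
\item For Lebesgue almost every $c$ the order $g$ is finite.
\end{enumerate}
\end{thm}

\begin{proof}
We first show that the digits end in $0^\infty$ if and only if $c\in\Z[\omega]$. One direction is clear from \eqref{Digits}. If $c\in\Z[\omega]$, then $\tau_k\in\Z[\omega]$. The conjugates $\tau_k^*$ follow the contractions $\beta^2\tau^*$, $\beta-\beta^3\tau^*$, $\beta+\beta^2\tau^*$, which map $[0,1]$ into itself. So $(\tau_k)$ is eventually periodic, and on its cycle $|\tau_k\tau_k^*|<1$. This forces $\tau_k=0$.

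(1) Once $s_k=0$, the number $3p_k-Y_k$ is constant. It is divisible by $g_k$ and non-zero by \eqref{Five}, so $g$ is finite. For $\kappa=\beta$ and $c=0$ it equals $1$, so there is no eigenvalue other than $1$.

The odometer is found as in \cite{AH}, by Dekking's coincidence argument \cite{Dekking}. At a stage with $s_k=0$, choose on sheet $0$ one floor $U_1$ of the tower of $\W B$ and two floors $U_2,U_3$ of the tower of $\W b$, in this order. The words $\W{AB}$ and $\W{Ab}$ produce the visits $1$ and $23$. Since $\sigma_0(\W{AB})=(\W{AB})^2\W{Ab}$ and $\sigma_0(\W{Ab})=(\W{AB})^2(\W{Ab})^3$, the visits are organized by the substitution
\[
1\mapsto1123,\qquad2\mapsto1123,\qquad3\mapsto2323 .
\]
The position of a visit in this hierarchy is a sequence of base four digits, that is, an element of $\Z_2$. The first return to $U_1\cup U_2\cup U_3$ adds one to it. The third letter is the same in all three words, and almost every element of $\Z_2$ selects the third position infinitely often. Such an element determines all floors. So the factor map to $\Z_2$ is an isomorphism.

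(2) The three maps \eqref{Rec} have determinants $4,-12,4$, and $g_0\le2$. So $g=2^m3^n$. They preserve the parity of $p+X+Y$, which is even at the start. After a digit other than $0$ the number $X$ stays even, and after a digit other than $2$ so does $Y$. Hence $m\ge1$.

To realize a given pair $(m,n)$ we choose the digits step by step. The \emph{state} is the triple $(p,X,Y)$ divided by its greatest common divisor. If $p+X+Y$ is odd in some state, then $g_k$ gains no further factor $2$, and we call the state \emph{closed at $2$}. If $X\equiv Y\equiv0\pmod3$, then $g_k$ gains no further factor $3$, and the state is \emph{closed at $3$}.

A \emph{round} consists of $j\ge1$ digits $0$ followed by a last digit $1$ or $2$. After each round we exchange the names $X,Y$ and the names of the digits $0,2$, which is a symmetry of \eqref{Rec}. The $j$ zeros lead to
\[
(p+eY,\ X+2eY,\ 4^jY),\qquad e=(4^j-1)/3,
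\]
where $e$ is odd and $e\equiv j\pmod3$.

Call a state \emph{good} if $p,X$ are odd and $Y$ is even. After the zeros it is still good, $8$ divides $Y$, and $p+X \bmod 4$ does not depend on $j$. Either last digit then gains exactly one factor $2$. After halving, the second coordinate is even and the third is odd, and exactly one of the possible first coordinates $(p+X)/2$ and $(X+Y-p)/2$ is odd. So one last digit, which we call \emph{forced}, leads to a good state, and the other leads to a state closed at $2$. Which one is forced does not depend on $j$.

Now work modulo $3$, in a state not closed at $3$. If $Y\equiv0$, any round gains no factor $3$ and leads to $Y\not\equiv0$. If $Y\not\equiv0$, put $q=(p+X)/Y\in\Z/3\Z$. The zeros preserve $q$, and the choice of $j \bmod 3$ gives $X$ any residue we like. From \eqref{Rec} we find:
\begin{itemize}
\item[(a)] With $X\equiv Y$ and last digit $2$, no factor $3$ is gained, the new $Y$ is non-zero, and $q$ is unchanged.
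\item[(b)] With $X\equiv0$ and last digit $1$, no factor $3$ is gained, the new $Y$ is non-zero, and $q$ becomes $q+1$.
\item[(c)] With $X\equiv Y$ and last digit $1$, the triple becomes $(-qY,0,0)$. If $q\ne0$, the new state is closed at $3$. If $q=0$, exactly one factor $3$ is gained and the new state is not closed at $3$, because the last two coordinates have sum $6(X+Y)\not\equiv0\pmod9$.
\end{itemize}
Thus, whatever last digits are prescribed, we can avoid factors $3$ as long as we wish without closing at $3$. If the last digit is $1$ infinitely often, we can gain exactly $n$ such factors, for any $n\le\infty$.

Take $c\in[\beta^2,\beta)$, so that we start from the good state $(3,5,10)$. For $m<\infty$, play $m-1$ rounds with the forced digit and one with the other digit, avoiding factors $3$. From then on use the last digit $1$ and gain $n$ factors $3$.

For $m=\infty$, begin with the digits $0,2,0,1,0$. They lead to $16\,(157,365,500)$, whose state is good and not closed at $3$. From then on always use the forced digit. Before division by $g_k$, the number $X+Y-5p$ is positive at this point. The digits $0$ and $2$ preserve it, and the digit $1$ turns it into $X+Y+5p>0$. It is divisible by $g_k$, which tends to infinity. So the digit $1$ is forced infinitely often, and again we can gain exactly $n$ factors $3$.

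In each round only $j \bmod 3$ is prescribed, so we obtain a continuum of sequences. They contain both $0$ and $2$ infinitely often, and thus are the expansions of distinct parameters outside $\Z[\omega]$.

(3) In a state not closed at $2$, one of $X,Y$ is odd. By symmetry let it be $X$. One digit $0$ makes the state good, and one round closes it at $2$. At most three more rounds with $j\le3$ close it at $3$, by (b) and (c). So from every state some word of bounded length stops the growth of $g_k$. Under Lebesgue measure the digits are independent with probabilities $\beta^2,\beta^3,\beta^2$, so this happens almost surely.
\end{proof}

For $\kappa=\beta$ and $c=0$, the floors $U_1,U_2,U_3$ can be taken to be the three floors of stage $0$ in the trapezoid $Z_1$. The first return maps to $Z_1$ and to $T(Z_1)$ are conjugate, so part (1) contains the isomorphism of \cite{AH}. The map $T$ is then a weakly mixing tower over the $2$-adic odometer, as in Kakutani's example \cite{Kakutani}.

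There is also a simple Cantor set of parameters for which no inducing is needed to see $\Z_2$. Let $\kappa=\beta$, and let $c\in[0,\beta^2)\setminus\Z[\omega]$ have no digit $1$. Then $X_k+Y_k=5p_k$ for all $k$, and each occurrence of $02$ multiplies $(X,Y)$ by a matrix with even entries. Hence the Kronecker factor of $T$ is exactly $\Z_2$.

\section{Other angles and remaining questions}\label{Other}

Theorem \ref{Main} determines the discrete part of the spectrum for every parameter. When $g$ is finite there is also a continuous part, since $\nu$ has no atoms. When $g$ is infinite we expect the same, but we have not proved that $T$ differs from its Kronecker factor.

The golden values $\lambda=(-1\pm\sqrt5)/2$ correspond to rotations of order ten and are not covered here. For them, the reflection $R$ exchanges even and odd directions, so it no longer permutes the cells of $\mathcal L(s,t)$ when $s\ne t$. We do not know whether Theorem \ref{Shift} holds for these two values.

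\end{document}
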